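# Piecewise conjugacy does not determine the C\*-envelope

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge4$ we construct two piecewise conjugate minimal systems of $n$ maps whose Cuntz–Pimsner algebras are simple and have different K-theory. This settles a problem of Kakariadis, and $n\ge 4$ is optimal. The proof combines Peters' description of the C\*-envelope as a crossed product with a K-theory class on the space of two orderings of four points of $S^2$. We also classify tensor algebras of systems on compact spaces up to algebraic isomorphism, and show that stably isomorphic tensor algebras need not be isomorphic.

## 1. Introduction

A *system* $(X,\sigma)$ is a compact Hausdorff space with continuous self-maps $\sigma_1,\dots,\sigma_n$. It is *minimal* if no proper nonempty closed set is mapped into itself by every $\sigma_i$. Write $\sigma(f)=\operatorname{diag}(f\circ\sigma_i)$.

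The *Toeplitz algebra* $\mathcal T(X,\sigma)$ is the universal C\*-algebra generated by a unital copy of $C(X)$ and a row isometry $S=(S_1,\dots,S_n)$ with $fS=S\sigma(f)$. The *tensor algebra* $\mathcal A(X,\sigma)$ is the closed subalgebra generated by $C(X)$ and the $S_i$. Its C\*-envelope is the Cuntz–Pimsner algebra $\mathcal O(X,\sigma)$ [MS1, KKr].

Two systems $(X,\sigma)$ and $(Y,\tau)$ of $n$ maps are:

- *piecewise conjugate* if, after identifying $Y$ with $X$ by a homeomorphism, there is an open cover $(O_g)_{g\in\mathfrak S_n}$ with $\tau_{g(i)}=\sigma_i$ on $O_g$;
- *unitarily conjugate* if, after such an identification, there is a continuous $u:X\to U(n)$ with $u\sigma(f)=\tau(f)u$ for all $f$. Equivalently, $u_{ji}(x)\ne0$ implies $\tau_j(x)=\sigma_i(x)$.

### Previous results

Davidson and Katsoulis [DK] proved that algebraic isomorphism of tensor algebras implies piecewise conjugacy. They proved that piecewise conjugacy implies completely isometric isomorphism when $n\le3$ or $\dim X\le1$, and conjectured this in general. Bilich [B] disproved the conjecture, using four maps on a two-dimensional space.

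Kakariadis and Katsoulis [KK] showed that unitary conjugacy classifies the tensor algebras up to *isometric* isomorphism. Katsoulis and Ramsey [KR] treated completely isometric isomorphisms for noncommutative coefficient algebras.

Kakariadis [K] proved that the Pimsner algebras of piecewise conjugate systems have the same KMS states, and recorded as an open problem whether they are isomorphic. Non-isomorphism of tensor algebras does not decide this, because the C\*-envelope is a much coarser invariant.

Katsoulis, Miao, Wu and Yuan [KMWY] proved for $n=1$ that stably isomorphic tensor algebras are isomorphic. They asked whether this holds for several maps.

### New results

**Theorem A.**

1. For every $n\ge4$ there are piecewise conjugate minimal systems $\sigma,\tau$ of $n$ maps on a compact connected polyhedron $X$ such that $\mathcal O(X,\sigma)$ and $\mathcal O(X,\tau)$ are simple and have non-isomorphic graded K-theory. They are therefore not Morita equivalent. Neither are $\mathcal T(X,\sigma)$ and $\mathcal T(X,\tau)$.
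2. For infinitely many $n$ there are piecewise conjugate systems of $n$ homeomorphisms whose C\*-envelopes have non-isomorphic graded K-theory.

By [DK], part 1 is false for $n\le3$.

**Theorem B.** Two tensor algebras $\mathcal A(X,\sigma)$ and $\mathcal A(Y,\tau)$ are isomorphic as complex algebras if and only if the systems are unitarily conjugate. In that case they are completely isometrically isomorphic.

**Theorem C.** For every $n\ge4$ there are systems $\sigma,\tau$ of $n$ maps on a compact two-dimensional polyhedron $X$ such that $\mathcal A(X,\sigma)\otimes\mathcal K$ and $\mathcal A(X,\tau)\otimes\mathcal K$ are completely isometrically isomorphic, but $\mathcal A(X,\sigma)$ and $\mathcal A(X,\tau)$ are not isomorphic as algebras.

Theorem A uses the key idea of Peters [P]: pass to the limit in which the dynamics becomes invertible, and recognize the C\*-envelope as a crossed product. Theorems B and C do not need this construction. The point of Theorem B is that it allows both arbitrary isomorphisms and fixed points.

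### Standard facts

Besides basic K-theory [Bl], we use the following.

**(F1)** $\mathcal A(X,\sigma)$ is universal for unital $*$-representations of $C(X)$ together with a row contraction satisfying the covariance relation [DK].

**(F2)** If $\bigcup_i\sigma_i(X)=X$, then $\mathcal O(X,\sigma)$ is the quotient of $\mathcal T(X,\sigma)$ by the ideal generated by $1-SS^*$. This ideal is isomorphic to $C(X)\otimes\mathcal K$ [Pi, MS1].

**(F3)** If $n\ge2$ and the system is minimal, then $\mathcal O(X,\sigma)$ is simple [DR].

**(F4)** A representation of $\mathcal T(X,\sigma)$ is faithful if and only if it is nonzero on $f(1-SS^*)$ for every $f\neq0$ [FR].

## 2. Peters' limit and a numerical invariant

For $m\ge2$ put $K_*(D;\mathbb Z/m)=K_*(D\otimes\mathcal O_{m+1})$. There are natural exact sequences
$$0\to K_i(D)/mK_i(D)\to K_i(D;\mathbb Z/m)\to\{x\in K_{1-i}(D):mx=0\}\to0. \tag{1}$$
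For a compact polyhedron $X$, the group $K^*(X;\mathbb Z/m)$, meaning the sum of both degrees, is therefore finite. Let $T_\sigma=\sum_i\sigma_i^*$ act on it.

The next proposition is the multivariable form of Peters' construction. Closely related descriptions appear in [Pi, DR].

**Proposition 1.** Let $X$ be a compact polyhedron with $\bigcup_i\sigma_i(X)=X$. Then
$$|K_0(\mathcal O(X,\sigma);\mathbb Z/m)|=|\ker(1-T_\sigma)|.$$
In particular, by (1), the number of fixed points of $T_\sigma$ is determined by the graded group $K_*(\mathcal O(X,\sigma))$.

*Proof.* Write $\mathcal O=\mathcal O(X,\sigma)$ and $D=C(X)\otimes\mathcal K$. Choose isometries $s_1,\dots,s_n$ on $\ell^2$ with $\sum s_is_i^*=1$. By (F2), $V=\sum S_i\otimes s_i^*$ is a unitary multiplier of $\mathcal O\otimes\mathcal K$. Moreover,
$$\alpha(f\otimes k):=V^*(f\otimes k)V=\sum_i(f\circ\sigma_i)\otimes s_iks_i^*$$
defines an endomorphism of $D$. Hence the algebras $V^jDV^{-j}$ increase with $j$. The closure $\tilde D$ of their union is Peters' limit $\varinjlim(D,\alpha)$, and $\operatorname{Ad}V^*$ is an automorphism of it.

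The algebras $\tilde D$ and $\tilde DV$ generate $\mathcal O\otimes\mathcal K$, because $(1\otimes k)V(1\otimes s_ik')=S_i\otimes kk'$. The resulting surjection $\tilde D\rtimes\mathbb Z\to\mathcal O\otimes\mathcal K$ is injective on $\tilde D$ and intertwines the dual and gauge actions. It is therefore an isomorphism.

The summands of $\alpha$ have orthogonal ranges, so $\alpha_*=T_\sigma$. Thus
$$G_*:=K_*(\tilde D;\mathbb Z/m)=\varinjlim\bigl(K^*(X;\mathbb Z/m),T_\sigma\bigr).$$
By finiteness, this limit is the eventual range of $T_\sigma$, which contains every fixed point. The Pimsner–Voiculescu sequence, applied after tensoring with $\mathcal O_{m+1}$, gives
$$0\to\operatorname{coker}(1-T_\sigma|_{G_0})\to K_0(\mathcal O;\mathbb Z/m)\to\ker(1-T_\sigma|_{G_1})\to0 .$$
An endomorphism of a finite abelian group has kernel and cokernel of the same order. This proves the formula. ∎

Ordinary cohomology cannot supply the difference we need. If $\tau_{g(i)}=\sigma_i$ on $O_g$, the chain maps $\sum\sigma_{i\#}$ and $\sum\tau_{i\#}$ agree on singular chains subordinate to the cover. So $\sum\sigma_i^*=\sum\tau_i^*$ in cohomology with any coefficients. We shall show that this identity fails in K-theory.

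## 3. A parity lemma

For a partition $\pi$ of $\{1,2,3,4\}$, let $\mathfrak S_\pi\le\mathfrak S_4$ be the subgroup preserving each block, and let $U_\pi=\prod_{B\in\pi}U(\mathbb C^B)$. A *coset* always means a set $c=g\mathfrak S_\pi$. Put $U_c=P_gU_\pi$, where $P_ge_i=e_{g(i)}$. This space is path connected, and $c\subset c'$ implies $U_c\subset U_{c'}$.

We identify $g$ with the coset $\{g\}$. An *edge* is a coset $\{g,gt\}$ with $t$ a transposition.

Let $q$ be a path in $U_c$ and $B$ a union of blocks of $\pi$. Define $\operatorname{wind}_B(q)$ as the increment along $q$ of $\frac1{2\pi}\arg\det$ of the submatrix with columns $B$ and rows $g(B)$. This is additive in $B$ and under concatenation. The numbers $(\operatorname{wind}_B)_{B\in\pi}$ identify $\pi_1(U_c)$ with $\mathbb Z^\pi$.

The existence of an obstruction for four maps is due to Bilich [B]. We give a direct proof of the form we need.

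**Lemma 2.** For each edge $e=\{g,g'\}$ choose a path $q_{g,g'}$ in $U_e$ from $P_g$ to $P_{g'}$, with $q_{g',g}$ its reverse. Then some coset $c$ with two blocks contains a closed walk of edges whose associated loop is not null-homotopic in $U_c$.

*Proof.* Suppose not. For each nonempty proper subset $B$, apply the assumption to the cosets of $\mathfrak S_{\{B,B^c\}}$. We obtain $F_B:\mathfrak S_4\to\mathbb R$ with
$$F_B(gt)-F_B(g)=\operatorname{wind}_B(q_{g,gt})$$
for every transposition $t$ preserving $B$. For a singleton these increments are integers, so we take $F_{\{k\}}$ integer valued. Put $G_B=F_B-\sum_{k\in B}F_{\{k\}}$.

For $t=(ij)$ define
$$\theta(g,t)=G_{\{i,j\}}(gt)-G_{\{i,j\}}(g).$$
The relevant $2\times2$ determinant has opposite signs at the two ends of $q_{g,gt}$. Hence $\theta(g,t)\in\frac12+\mathbb Z$. Additivity in $B$ gives
$$G_B(gt)-G_B(g)=\begin{cases}\theta(g,t)&i,j\in B,\\ 0&i,j\notin B.\end{cases}\tag{2}$$

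Let $s$ be the transposition disjoint from $t$. By (2), $G_{\{i,j\}}$ is invariant under right multiplication by $s$. Since $st=ts$, we get $\theta(gs,t)=\theta(g,t)$. So $\theta(g,(ij))$ depends on $g$ only through $k=g(i)$ and $l=g(j)$. Denote it by $\theta_{ij}(k,l)$.

For distinct $k,l,r$, write $[klr]=G_{\{1,2,3\}}(g)$, where $g$ sends $1,2,3$ to $k,l,r$. By (2),
$$\begin{aligned}\Omega(k,l,r)&:=([lkr]-[klr])+([rlk]-[rkl])+([krl]-[lrk])\\&=\theta_{12}(k,l)+\theta_{23}(k,l)+\theta_{31}(k,l).\end{aligned}$$
The first line shows that $\Omega$ is alternating. The second shows that $\Omega$ takes values in $\frac12+\mathbb Z$ and does not depend on $r$. Thus any one argument can be replaced by the unused element of $\{1,2,3,4\}$. Consequently
$$\Omega(1,2,3)=\Omega(4,2,3)=\Omega(4,1,3)=\Omega(2,1,3)=-\Omega(1,2,3).$$
This is impossible in $\frac12+\mathbb Z$. ∎

## 4. Two orderings of four points on the sphere

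For $g\in\mathfrak S_4$ put
$$W_g=\{(z,w)\in(S^2)^4\times(S^2)^4:\ w_{g(i)}=z_i\text{ for all }i\},\qquad W=\bigcup_gW_g .$$
By semialgebraic triangulation, $W$ is a finite simplicial complex of dimension 8 in which every $W_g$ is a subcomplex. It is connected, since each $W_g$ is connected and contains the points whose coordinates are all equal.

Let $H$ be the Hopf line bundle on $S^2$. Over $W$ put
$$E=\bigoplus_i z_i^*H,\qquad E'=\bigoplus_j w_j^*H.$$

**Proposition 3.** The class $d=[E']-[E]\in K^0(W)$ is nonzero.

*Proof.* For $c=g\mathfrak S_\pi$ let $W_c=\bigcap_{h\in c}W_h$. This is the subset of $W_g$ on which $z$ is constant on each block, so $W_c\cong(S^2)^\pi$. Let $H_B$ be the Hopf bundle of the factor indexed by $B$. The classes $c_1(H_B)$ form a basis of $H^2(W_c;\mathbb Z)$, and
$$E|_{W_c}=\bigoplus_{B\in\pi}H_B\otimes\mathbb C^B.$$
If $u\in U_c$ and $u_{ji}\ne0$, then $w_j=z_i$ on $W_c$. So $u$ defines a unitary bundle map $E\to E'$ over $W_c$.

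Suppose $d=0$. For some $N$ there is a unitary bundle map $v:E\oplus\mathbb C^N\to E'\oplus\mathbb C^N$ over $W$. Let $\mathcal G_c$ be the group of unitary automorphisms of $(E\oplus\mathbb C^N)|_{W_c}$. Define
$$\iota:U_c\to\mathcal G_c,\qquad\iota(u)=v^{-1}(u\oplus1).$$
For $c\subset c'$ we have $W_{c'}\subset W_c$, and $\iota$ intertwines the inclusion $U_c\subset U_{c'}$ with the restriction $\mathcal G_c\to\mathcal G_{c'}$.

Since $K^1(W_g)=K^1((S^2)^4)=0$, the automorphism $\iota(P_g)$ becomes homotopic to the identity after adding a trivial bundle. Enlarging $N$, we may choose for every $g$ a path $r_g$ in $\mathcal G_g$ from $1$ to $\iota(P_g)$.

Bott periodicity and the first Chern class give homomorphisms
$$\kappa_c:\pi_1(\mathcal G_c,1)\to K^0(W_c)\to H^2(W_c;\mathbb Z),$$
which commute with restriction. The first arrow sends the loop that rotates a line subbundle once, fixing its complement, to the class of that subbundle.

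Let $q$ be a loop in $U_c$ based at $P_g$. Write $*$ for concatenation and a bar for reversal. In the topological group $\mathcal G_c$, the loop $r_g*\iota(q)*\bar r_g$ is homotopic to $\iota(P_g)^{-1}\iota(q)=P_g^{-1}q\oplus1$. The group $\pi_1(U_\pi)$ is generated by rotations of single coordinates, so
$$\kappa_c\bigl(r_g*\iota(q)*\bar r_g\bigr)=\sum_{B\in\pi}\operatorname{wind}_B(q)\,c_1(H_B).\tag{3}$$

For each edge $e=\{g,g'\}$ choose a path $q_{g,g'}$ in $U_e$ from $P_g$ to $P_{g'}$. Form the loop
$$\ell_{g,g'}=r_g*\iota(q_{g,g'})*\bar r_{g'}$$
in $\mathcal G_e$. By (3), prefixing a loop to $q_{g,g'}$ changes $\kappa_e(\ell_{g,g'})$ by an arbitrary element of $H^2(W_e;\mathbb Z)$. We can therefore arrange that $\kappa_e(\ell_{g,g'})=0$. Use the reverse path for the opposite orientation.

Now take a closed walk in a coset $c$, starting at $g$, with associated loop $q$ in $U_c$. Restrict its loops $\ell$ to $W_c$ and concatenate them. By naturality, $\kappa_c$ vanishes on the result. The intermediate paths $r$ cancel, so the result is homotopic to $r_g*\iota(q)*\bar r_g$. By (3), every winding number of $q$ is zero, and $q$ is null-homotopic in $U_c$. This contradicts Lemma 2. ∎

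The sets $W_g$ are closed, whereas piecewise conjugacy requires an open cover. A small deformation corrects this. Let $\beta=[H]-1\in\tilde K^0(S^2)$.

**Corollary 4.** There are continuous maps $a_i,b_i:W\to S^2$ for $1\le i\le4$, an open cover $(O_g)$ of $W$ with $O_g\supset W_g$, and an integer $m\ge2$, such that $b_{g(i)}=a_i$ on $O_g$ and
$$\sum_ib_i^*\beta-\sum_ia_i^*\beta=d\notin mK^0(W).$$

*Proof.* Define $h:W\to W$ in barycentric coordinates by
$$h(x)_p=\frac{\max(x_p-\frac1{10},0)}{\sum_{p'}\max(x_{p'}-\frac1{10},0)} .$$
The denominator is positive because a simplex has at most nine vertices. The map $h$ sends each simplex into itself, so it is homotopic to the identity.

For $y$ sufficiently near $x$, the point $h(y)$ lies in the smallest simplex containing $x$. Hence $O_g=\operatorname{int}h^{-1}(W_g)$ contains $W_g$. Put $a_i=z_i\circ h$ and $b_i=w_i\circ h$. Finally, $m$ exists because $d$ is a nonzero element of a finitely generated abelian group. ∎

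## 5. Proof of Theorem A

Fix the data of Corollary 4.

### Part 1

**Construction.** Give $W$ a base point in $W_{\rm id}$. Form $X$ from the interval $[0,4]$ by attaching a sphere $\Sigma=S^2$ at $0$, and copies $W^0,W^+,W^-$ of $W$, by their base points, at $2,3,4$.

Let $\epsilon$ be a reflection of $\Sigma$. By the Hahn–Mazurkiewicz theorem there is a continuous surjection $\rho:[0,1]\to X$ with $\rho(0)=0$. Define the maps by the following table, in which $0$ and $\frac12$ denote constant maps into the interval.

| Domain | $\sigma_1$ | $\sigma_2$ | $\sigma_3$ | $\sigma_4$ |
|---|---|---|---|---|
| $[0,1]$ | $t/2$ | $(1+t)/2$ | $\rho$ | $0$ |
| $\Sigma$ | identity | $\frac12$ | $0$ | $0$ |
| $W^0$ | identity | identification with $W^+$ | identification with $W^-$ | $0$ |
| $W^+$ | $a_1$ | $a_2$ | $a_3$ | $a_4$ |
| $W^-$ | $\epsilon a_1$ | $\epsilon a_2$ | $\epsilon a_3$ | $\epsilon a_4$ |

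The last two rows take values in $\Sigma$. Extend the maps over $[1,4]$ by paths, with $\sigma_4([1,4])\subset\Sigma$. For $i>4$ put $\sigma_i\equiv0$.

Define $\tau$ by replacing $a_i$ with $b_i$ in the row $W^+$ and changing nothing else. Since $a_i=b_i$ near the base point, these maps are continuous. Corollary 4 shows that $\sigma$ and $\tau$ are piecewise conjugate.

**Minimality.** We have $\sigma_4(X)\subset\Sigma$, so $\sigma_4^2\equiv0$. Thus every nonempty closed invariant set contains $0$. Applying $\sigma_1$ and $\sigma_2$ repeatedly, it contains the dyadic rationals of $[0,1)$, hence $[0,1]$. Applying $\sigma_3$, it is all of $X$. The same argument applies to $\tau$. By (F3), both envelopes are simple.

**K-theory.** Use coefficients $\mathbb Z/m$. Both $T_\sigma$ and $T_\tau$ preserve the decomposition $K^*(X)=K^*(\mathrm{pt})\oplus\tilde K^*(X)$, and both act on the first summand as multiplication by $n$. Restriction gives
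$$\tilde K^*(X)\cong\tilde K^*(\Sigma)\oplus\tilde K^*(W^0)\oplus\tilde K^*(W^+)\oplus\tilde K^*(W^-).$$
Put $\mathsf a=\sum a_i^*$ and $\mathsf b=\sum b_i^*$. On reduced K-theory, constant maps induce zero and $\epsilon^*=-1$. The table therefore gives
$$\begin{aligned}T_\sigma(y,\eta_0,\eta_+,\eta_-)&=(y,\ \eta_0+\eta_++\eta_-,\ \mathsf ay,\ -\mathsf ay),\\ T_\tau(y,\eta_0,\eta_+,\eta_-)&=(y,\ \eta_0+\eta_++\eta_-,\ \mathsf by,\ -\mathsf ay).\end{aligned}$$

The fixed points of $T_\sigma$ are parametrized by all pairs $(y,\eta_0)$. Those of $T_\tau$ are parametrized by the pairs satisfying $(\mathsf b-\mathsf a)y=0$. By Corollary 4 and (1), this equation fails when $y$ is the reduction of $\beta$.

So $T_\tau$ has strictly fewer fixed points than $T_\sigma$. By Proposition 1, the envelopes have non-isomorphic graded K-theory.

**Toeplitz algebras.** Each envelope $\mathcal O$ is simple, unital and infinite dimensional, so it is not type I. By (F2), the kernel of $\mathcal T\otimes\mathcal K\to\mathcal O\otimes\mathcal K$ is then the largest type I ideal of $\mathcal T\otimes\mathcal K$. A stable isomorphism of the Toeplitz algebras would induce one of the envelopes, which is impossible. Since the algebras are separable, they are not Morita equivalent.

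### Part 2

Take $n\ge5$ with $n\equiv1\pmod{m^2}$. By (1), multiplication by $n$ is the identity on K-theory with coefficients $\mathbb Z/m$.

Let $Z=W\times S^1$ and $X=Z\times SU(2)$. Let $\xi\in K^1(SU(2))$ be the generator given by the inclusion in $U(2)$. The collapse map $\varphi:S^2\times S^1\to S^2\wedge S^1\cong SU(2)$ satisfies $\varphi^*\xi=\beta\times t$ for a generator $t$ of $K^1(S^1)$.

Define maps $Z\to SU(2)$ as follows:

- for $i\le4$, put $\hat a_i=\varphi\circ(a_i\times\mathrm{id})$ and $\hat b_i=\varphi\circ(b_i\times\mathrm{id})$;
- put $\hat a_5=\hat b_5=(\hat a_1\hat a_2\hat a_3\hat a_4)^{-1}$;
- for $i>5$, put $\hat a_i=\hat b_i=1$.

In $K^1(Z)$ we have $\sum[\hat a_i]=0$ and $\sum[\hat b_i]=d\times t$. The latter class is not divisible by $m$.

The homeomorphisms $\sigma_i(x,g)=(x,\hat a_i(x)g)$ and $\tau_i(x,g)=(x,\hat b_i(x)g)$ form piecewise conjugate systems. They fix all classes pulled back from $Z$, and
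$$\sigma_i^*\xi=\xi+[\hat a_i],\qquad\tau_i^*\xi=\xi+[\hat b_i].$$
Every element of $K^*(X;\mathbb Z/m)$ has a unique expression $\eta+\xi\zeta$ with $\eta,\zeta\in K^*(Z;\mathbb Z/m)$. Hence $T_\sigma$ is the identity, while $T_\tau\xi=\xi+d\times t\ne\xi$ modulo $m$. Proposition 1 finishes the proof. ∎

## 6. Proof of Theorem B

Write $\mathcal A=\mathcal A(X,\sigma)$ and $\mathcal B=\mathcal A(Y,\tau)$, with generating rows $S$ and $S'$. If $Y=X$ and $u\sigma(f)=\tau(f)u$ with $u$ unitary, then (F1) shows that $S\mapsto S'u$ and $S'\mapsto Su^*$ define mutually inverse completely contractive homomorphisms.

Conversely, let $\psi:\mathcal A\to\mathcal B$ be an algebra isomorphism. For either algebra, let $\Phi$ be the contractive homomorphism that fixes the coefficient algebra and kills the generating row. We normalize $\psi$ by a Möbius automorphism, an idea used for completely isometric maps in [KR].

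**Step 1: characters.** Characters are completely contractive. By (F1), the characters of $\mathcal A$ are therefore the maps $f\mapsto f(x)$, $S\mapsto z$, where $x\in X$ and $z$ belongs to the ball
$$D_x=\{z\in\mathbb C^n:\ \|z\|\le1,\ z_i=0\text{ whenever }\sigma_i(x)\ne x\}.$$
Each Gelfand transform is a uniform limit of polynomials on $D_x$. Let $D'_y$ be the corresponding balls for $\mathcal B$.

For real $f\in C(X)$, the transform of $\psi(f)$ is real valued. By holomorphy it is constant on each $D'_y$. So $\psi^*$ maps $D'_y$ into a single ball $D_{\gamma(y)}$. Applying the same argument to $\psi^{-1}$ shows that $\gamma$ is bijective and that $\psi^*D'_y=D_{\gamma(y)}$.

Since $f\circ\gamma=\Phi\psi(f)$ is continuous for every $f$, the map $\gamma$ is a homeomorphism. Use it to identify $Y$ with $X$.

Let $\nu=\Phi\psi(S)$, a row over $C(X)$. Then $\nu(x)\in D_x$ is the image of the centre of $D'_x$. In particular, $f\nu=\nu\sigma(f)$.

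Suppose $\|\nu(x)\|=1$. The maximum principle makes $\langle\psi^*(\cdot),\nu(x)\rangle$ identically $1$ on $D'_x$. This is impossible because $0\in D_x=\psi^*D'_x$. By compactness, $\|\nu\|<1$.

**Step 2: normalization.** For a row contraction $R$ over $\mathcal T(X,\sigma)$ put
$$\Theta(R)=\nu-(1-\nu\nu^*)^{1/2}(1-R\nu^*)^{-1}R\,(1-\nu^*\nu)^{1/2}.$$
This is the standard Möbius involution of the operator unit ball [H], extended by continuity to the closed ball. Thus $\|\Theta(R)\|\le1$ and $\Theta(\Theta(R))=R$.

The Neumann series shows that $\Theta(S)$ has entries in $\mathcal A$. Each $f$ commutes with $S\nu^*$, and $\sigma(f)$ commutes with $\nu^*\nu$. Hence $f\Theta(S)=\Theta(S)\sigma(f)$.

By (F1), there is a contractive endomorphism $\mu$ of $\mathcal A$ fixing $C(X)$ with $\mu(S)=\Theta(S)$. It satisfies $\mu^2=\mathrm{id}$ and $\Phi\mu(S)=\nu$.

The map $\Phi\psi$ is continuous, being a homomorphism into $C(X)$. It agrees with $\Phi\mu$ on generators, so the two are equal. Replacing $\psi$ by $\psi\mu$, we may assume $\Phi\psi=\Phi$.

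**Step 3: the linear term.** Let $\mathcal A_+=\ker\Phi$, and define $\mathcal B_+$ likewise. For $a\in\mathcal A_+$ we have $S_i^*a\in\mathcal A$ and $a=\sum S_i(S_i^*a)$. This holds for polynomials without constant term and extends by continuity. Thus, algebraically,
$$\mathcal A_+=\bigoplus_iS_i\mathcal A,\qquad\mathcal A_+^2=\bigoplus_iS_i\mathcal A_+ .$$
So $\mathcal A_+/\mathcal A_+^2$ is the free right $C(X)$-module on the $S_i$, and $f$ acts on the left by $\sigma(f)$.

We have $\psi(\mathcal A_+)=\mathcal B_+$ and $\psi(f)\in f+\mathcal B_+$. Hence $\psi$ induces a bimodule isomorphism $\mathcal A_+/\mathcal A_+^2\to\mathcal B_+/\mathcal B_+^2$. Its matrix $v\in GL_n(C(X))$ satisfies $v\sigma(f)=\tau(f)v$.

Taking adjoints shows that $v^*v$ commutes with every $\sigma(f)$. The unitary $u=v(v^*v)^{-1/2}$ gives the required unitary conjugacy. ∎

## 7. Proof of Theorem C

The following lemma is an explicit instance of Morita equivalence of correspondences [MS2].

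**Lemma 5.** Let $\sigma,\tau$ be systems on a compact metrizable space $X$, and let $L$ be a Hermitian line bundle on $X$. Suppose there is a unitary bundle map $w:L^{\oplus n}\to\bigoplus_i\sigma_i^*L$ with $\sigma(f)w=w\tau(f)$. Then $\mathcal A(X,\sigma)\otimes\mathcal K$ and $\mathcal A(X,\tau)\otimes\mathcal K$ are completely isometrically isomorphic.

*Proof.* Represent $L$ by a rank-one projection $p\in M_N(C(X))$. Put $\hat p=\bigoplus_ip\circ\sigma_i$ and $\hat S=(S_i\otimes1_N)_i$, so that $p\hat S=\hat S\hat p$. Regard $w$ as a partial isometry from $p^{\oplus n}$ to $\hat p$.

The row $R=\hat Sw$ is a row isometry over $\mathcal C=pM_N(\mathcal A(X,\sigma))p$, and $fR=R\tau(f)$. Also $p-RR^*=p(1-SS^*)$. By (F4), we obtain a completely isometric embedding $\mathcal A(X,\tau)\to\mathcal C$.

Its range contains the degree-zero part $C(X)p$. A homogeneous element $y=\hat Sy'\in\mathcal C$ of degree $k\ge1$ equals $R(w^*y'p)$. The entries of $w^*y'p$ lie in $\mathcal C$ and have degree $k-1$. By induction and density, the embedding is onto.

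Since $p$ is full, Brown's theorem [Br] gives a multiplier $z$ of $M_N(C(X))\otimes\mathcal K$ with $z^*z=1$ and $zz^*=p\otimes1$. That algebra contains an approximate unit of $M_N(\mathcal A(X,\sigma))\otimes\mathcal K$, so $z$ and $z^*$ multiply the latter algebra too. Conjugation by $z$ maps it completely isometrically onto $\mathcal C\otimes\mathcal K$. ∎

### The systems

Let $Q$ be the order complex of the cosets with at least two blocks, ordered by inclusion. It is connected and two-dimensional. For $x\in Q$, let $c(x)$ be the largest coset whose barycentric coordinate $x_c$ is at least $\frac14$. It exists because some coordinate is at least $\frac13$.

Form $\Gamma$ from $Q\times\{1,2,3,4\}$ by identifying $(x,i)$ and $(x,j)$ when $i,j$ lie in the same block of the partition of $c(x)$. The identifications take place over unions of the closed subpolyhedra $\{x_c\ge\frac14\}$. So $\Gamma$ is a compact connected two-dimensional polyhedron.

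Define maps $Q\to\Gamma$ by
$$a_i(x)=[x,i],\qquad b_j(x)=[x,g^{-1}(j)]\quad\text{for any }g\in c(x).$$
The second formula does not depend on $g$. The open sets $\{x:x_c>\frac14\text{ for some }c\ni g\}$ cover $Q$, and $b_{g(i)}=a_i$ on the set indexed by $g$. So the $b_j$ are continuous. A unitary matrix is supported on $\{(j,i):b_j(x)=a_i(x)\}$ exactly when it lies in $U_{c(x)}$.

Let $X=[0,1]\sqcup Q\sqcup\Gamma$, and choose a continuous surjection $\rho:[0,1]\to\Gamma$. Define the systems as follows.

- On $\Gamma$, all maps are the identity.
- On $Q$, put $\sigma_i=a_i$ and $\tau_i=b_i$ for $i\le4$.
- On $[0,1]$, the first four maps of both systems are $t/2$, $(1+t)/2$, $0$ and $\rho$.
- For $i>4$, both systems send $[0,1]\sqcup Q$ to $0$.

### The algebras are not isomorphic

The sets $N(x)=\{\sigma_i(x)\}_i=\{\tau_i(x)\}_i$ are the same for both systems. By Theorem B, an isomorphism would give a unitary conjugacy. Its homeomorphism $\gamma$ satisfies $\gamma N(x)=N(\gamma x)$.

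We claim that $\gamma=\mathrm{id}$. It preserves $[0,1]$, the only one-dimensional component. It preserves $\Gamma=\{x:N(x)=\{x\}\}$, and hence also $Q$.

The point $0$ is the only point of $[0,1]$ belonging to $N(t)$ for every $t\in[0,1]$. So $\gamma(0)=0$ and $\gamma$ is increasing on $[0,1]$. Since $N(t)\cap[0,1]=\{0,t/2,(1+t)/2\}$, it commutes with both halving maps. Thus it fixes the dyadic rationals, and hence all of $[0,1]$. It then fixes each $\rho(t)$, so it is the identity on $\Gamma$. Finally, $N(x)\cap\Gamma$ determines $x\in Q$. This proves the claim.

Over $Q$, the conjugating unitary is block diagonal. Its $4\times4$ block is a continuous map $u$ with $u(x)\in U_{c(x)}$. The subcomplex spanned by the cosets contained in $c$ is a cone, and $u$ maps it into $U_c$.

For each $g$ choose a path $r_g$ in $U_g$ from $P_g$ to $u(g)$. For $e=\{g,g'\}$, let $q_{g,g'}$ follow $r_g$, then $u$ along the segments from $g$ to $e$ to $g'$, then $\bar r_{g'}$. Since cones are contractible, every closed walk in a two-block coset $c$ gives a null-homotopic loop in $U_c$. This contradicts Lemma 2.

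### The algebras are stably isomorphic

We first construct a continuous $u$ with $u(x)\in U_{c(x)}$ outside one small disc in each triangle of $Q$.

At each vertex $c$ choose $u(c)\in U_c$, with $u(g)=P_g$. On a 1-simplex $c'\subset c$, put $u=u(c')$ where $x_c\le\frac14$, and continue by a path in $U_c$ to $u(c)$.

Divide each triangle $g\subset e\subset c$ into three convex polygons:
$$R_c=\{x_c\ge\tfrac14\},\qquad R_e=\{x_c\le\tfrac14\le x_e\},\qquad R_g=\{x_c,x_e\le\tfrac14\}.$$
Put $u=P_g$ at their common point. Extend along the segment $R_e\cap R_c$ by any path in $U_e$.

The maps $\pi_1(U_g)\to\pi_1(U_c)$ and $\pi_1(U_g)\to\pi_1(U_e)$ are onto. We can therefore extend along $R_g\cap R_c$ and $R_g\cap R_e$, by paths in $U_g$, so that $u|_{\partial R_c}$ is null-homotopic in $U_c$ and $u|_{\partial R_e}$ is null-homotopic in $U_e$. Extend over $R_c$ and $R_e$ accordingly.

Now $u(\partial R_g)\subset U_g$. Choose a smaller homothetic copy $\Delta$ of $R_g$ in its interior, and extend $u$ radially over the annulus between them. The resulting map satisfies $u(x)\in U_{c(x)}$. On $\partial\Delta$ it has the form
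$$u=P_g\operatorname{diag}(\lambda_1,\dots,\lambda_4).$$

As the triangle and $i$ vary, the sets $a_i(\Delta)$ are pairwise disjoint discs in $\Gamma$. Define a line bundle $L$ on $\Gamma$ by gluing trivial bundles inside and outside these discs. Over $a_i(x)$, for $x\in\partial\Delta$, identify the outer vector $\zeta$ with the inner vector $\lambda_i(x)\zeta$.

Then $u$ outside the discs and $P_g$ inside them combine to give a unitary bundle map
$$v:\bigoplus_{i\le4}a_i^*L\to Q\times\mathbb C^4 .$$
Its entry $v_{ji}(x)$ vanishes unless $b_j(x)=a_i(x)$.

Extend $L$ trivially over $Q$ and $[0,1]$. Define $w$ to be $v^{-1}\oplus1_{n-4}$ over $Q$ and the identity over $\Gamma$. Over $[0,1]$ the two systems agree and all line bundles are trivial, so take any diagonal unitary bundle map there. Lemma 5 now applies. ∎
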